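\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\CI}{\mathcal{C}_{\mathrm{I}}}
\newcommand{\CII}{\mathcal{C}_{\mathrm{II}}}

\begin{document}
\title{Robust Streaming Erasure Codes via Polynomial Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit streaming codes with delay $T$ for a channel whose losses, in every window of $T+1$ packets, are either one burst of at most $B$ packets or at most $N$ arbitrary packets. Badr, Khisti, Tan and Apostolopoulos proved that some code has a rate $R$ with $\frac{R}{1-R}B+N\ge T$. We give a short proof from first principles. The code is a Reed--Solomon code followed by $B-N$ further symbols read off from one interpolating polynomial, and the analysis consists of counting roots. Any field with at least $T$ elements suffices. One more paragraph, over the quadratic extension of that field, replaces $T$ by the optimal value $T+1$. We also give a short proof of the same authors' theorem on partial recovery from a burst together with an isolated loss.
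\end{abstract}

\section{Introduction}
In interactive audio and video, a packet that is repaired after its playback time is as good as lost. A code for such traffic has to encode packets as they arrive and deliver each one within a fixed delay $T$. It must also cope with two kinds of loss, long bursts and scattered erasures, which call for different code structures.

Badr, Khisti, Tan and Apostolopoulos~\cite{BKTA} studied this conflict on a sliding-window channel with burst length $B$ and erasure count $N$. Their main result~\cite[Theorem~2]{BKTA} is that, for all $N\le B\le T$, there is a code whose rate satisfies
\begin{equation}\label{eq:midas}
\frac{R}{1-R}\,B+N\ \ge\ T,
\end{equation}
whereas the left side can never exceed $T+1$. Their MiDAS codes combine a repetition layer with two Strongly-MDS convolutional codes~\cite{GRS}.

In this paper we prove~\eqref{eq:midas} using only the basic facts about roots and interpolation of polynomials. We send $T$ values of a polynomial $F$, which takes care of scattered erasures. We then append a few symbols that involve a second polynomial $V$, obtained from $F$ by interpolation. A burst leaves enough values of $V$ to determine it, and once $V$ is known the appended symbols repeat the earliest values of $F$ just in time. One construction covers all parameters, and it attains the upper bound after a change of two constants.

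Among related works, burst-only codes and diagonal interleaving are due to Martinian, Sundberg and Trott~\cite{MS,MT}. Variants of MiDAS codes built from block MDS codes appear in~\cite{CWIT,Layered}. That $T+1$ is attainable was proved independently by Fong et al.~\cite{Fong} and by Krishnan and Kumar~\cite{KK}, and further constructions followed in~\cite{KSK,Dudzicz,DFK,Vajha}. Each of these, within its range of parameters, also implies~\eqref{eq:midas}.

Two of these works are especially close to ours. Construction~A of~\cite{KK}, for a restricted range of parameters, appends symbols of the form $\alpha x_j+(\text{other symbols})$ to an MDS code, and uses $\alpha\notin\F_q$ to handle isolated erasures in time. We borrow both ideas. Domanovitz, Fong and Khisti~\cite{DFK} cover all parameters with a generator matrix containing two overlapping MDS blocks and a block $\alpha\mathbf{I}$. Our optimal code has the same architecture, and can be regarded as a systematic polynomial variant of theirs. What we add is the description through a single interpolant, the root-counting proof that it permits, and the observation that~\eqref{eq:midas} needs no field extension.

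Section~\ref{sec:model} fixes the model and Section~\ref{sec:prelim} collects the tools. The main theorem is proved in Section~\ref{sec:one}. Section~\ref{sec:two}, which is independent of it, treats the second channel of~\cite{BKTA}.

\section{System Model}\label{sec:model}
We write $[a,b]$ for the set of integers from $a$ to $b$. At time $t\ge0$ the encoder receives a source packet $\bs[t]\in\K^k$, where $\K$ is a finite field. It sends a packet $\bx[t]\in\K^n$ that depends only on $\bs[0],\dots,\bs[t]$. Packets with a negative index are zero, and the rate is $R=k/n$. The channel either delivers $\bx[t]$ intact or replaces it by an erasure mark. A code has delay $T$ if every $\bs[t]$ is determined by the channel outputs up to time $t+T$.

We consider the two channels of~\cite{BKTA}.
\begin{itemize}
\item Channel I, denoted $\CI(N,B)$: in each window of $T+1$ consecutive times, the erasures either number at most $N$ or form one burst of length at most $B$. Here $1\le N\le B\le T$.
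\item Channel II, denoted $\CII(B)$: in each window of $2T+B$ consecutive times, the erasures consist of a burst of length at most $B$ and at most one further erasure. As in~\cite[Section~V]{BKTA}, the parameter $N$ plays no role for this channel.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
\subsection{Reed--Solomon Codes}
Throughout, $q\ge T$ is a prime power and $a_0,\dots,a_{T-1}$ are distinct elements of $\F_q$. A nonzero polynomial of degree less than $m$ has fewer than $m$ roots. Any values at $m$ distinct points are taken by exactly one polynomial of degree less than $m$, which is given by Lagrange's formula. For $m=0$ this is the zero polynomial.

\subsection{Diagonal Interleaving}
A block code becomes a streaming code when its codewords are sent along diagonals, one symbol per packet~\cite{MS,MT}. The next lemma is the standard criterion for this to succeed. It is a block-code form of the column distance and column span conditions of~\cite{Infocom}.

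\begin{lemma}\label{lem:diag}
Consider a linear $[n,k]$ code that is systematic in its first $k$ positions. For a nonzero codeword $(x_0,\dots,x_{n-1})$, let $i$ be its first nonzero position and let $S=\{c\le i+T: x_c\ne0\}$. Suppose that every nonzero codeword satisfies
\begin{enumerate}
\item[P1.] $|S|>N$;
\item[P2.] $S$ contains a position $c\ge i+B$.
\end{enumerate}
Then there is a systematic streaming code over the same field with rate $k/n$ and delay $T$ for $\CI(N,B)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:diag}.
\end{proof}

\section{Channel I: Code Construction and Bounds}\label{sec:one}
We quote the known converse for comparison only. No proof below depends on it.

\begin{thm}[Badr et al.~\cite{Infocom}]\label{thm:ub}
Every code with delay $T$ for $\CI(N,B)$ satisfies $\frac{R}{1-R}B+N\le T+1$.
\end{thm}

\begin{thm}\label{thm:main}
Let $1\le N\le B\le T$ and let $q\ge T$ be a prime power. The channel $\CI(N,B)$ admits systematic codes with delay $T$ as follows.
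\begin{enumerate}
\item[(a)] If $N<T$, there is a code over $\F_q$ with $\frac{R}{1-R}B+N=T$.
\item[(b)] There is a code over $\F_{q^2}$ with $\frac{R}{1-R}B+N=T+1$.
\end{enumerate}
\end{thm}

\begin{remark}
Part (a) proves~\eqref{eq:midas}, since for $N=T$ that inequality already holds with $R=0$. Part (b) gives a positive rate in every case and meets Theorem~\ref{thm:ub}. It therefore also surpasses the exact MiDAS rate, for which the left side of~\eqref{eq:midas} is $T+\frac{N}{T+1}$. The existence statement in (b) is known, with the same field size~\cite{KSK,Vajha}.
\end{remark}

\subsection{Code Construction}
The two parts differ only in the choice of $d$ and $\alpha$, and hence of the field:
\[
\text{(a)}\quad d=B-N,\ \ \alpha=1,\ \ \K=\F_q;\qquad\qquad
\text{(b)}\quad d=B-N+1,\ \ \alpha\in\F_{q^2}\setminus\F_q,\ \ \K=\F_{q^2}.
\]
Put $k=T-B+d$, $n=T+d$ and $Z(X)=\prod_{0\le j<d}(X-a_j)$. Since $d\le B$, the polynomial $Z$ is nonzero at $a_B,\dots,a_{T-1}$.

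A message is a polynomial $F\in\K[X]$ of degree less than $k$. Let $V$ be the polynomial of degree less than $T-B$ that interpolates $F/Z$ at the last $T-B$ points:
\begin{equation}\label{eq:V}
Z(a_c)\,V(a_c)=F(a_c),\qquad B\le c<T.
\end{equation}
The codeword of $F$ is
\begin{equation}\label{eq:code}
x_c=F(a_c)\quad(0\le c<T),\qquad\qquad x_{T+j}=\alpha F(a_j)+V(a_j)\quad(0\le j<d).
\end{equation}
This code is linear. It is systematic in its first $k$ positions, because $F(a_0),\dots,F(a_{k-1})$ can be prescribed freely and determine $F$. As $n-k=B$, we have $\frac{R}{1-R}B=k$, which is $T-N$ in (a) and $T-N+1$ in (b). It remains to verify P1 and P2.

\subsection{Proof of Theorem~\ref{thm:main}}
Let $F\neq0$, and let $i$ and $S$ be as in Lemma~\ref{lem:diag}. Thus $F$ vanishes at $a_0,\dots,a_{i-1}$ and not at $a_i$.

\emph{Isolated erasures.} Since $F$ has fewer than $k$ roots, at least $T-k+1$ of the symbols $x_0,\dots,x_{T-1}$ are nonzero. In (a) this number is $N+1$, which gives P1.

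\emph{Bursts, $i\ge d$.} Here $Z$ divides $F$. The quotient has degree less than $T-B$ and satisfies~\eqref{eq:V}, so $V=F/Z\ne0$. Hence $x_c=Z(a_c)V(a_c)$ for $d\le c<T$, and $x_{T+j}=V(a_j)$ for $j<d$. Up to nonzero factors, these are the values of $V$ at all $T$ points, so at least $B+1$ of them are nonzero. Their positions are below $T+d\le T+i$. Thus $|S|>B$, which gives both P1 and P2.

\emph{Bursts, $i<d$.} Consider the $T-B$ positions $c\in[i+B,i+T-1]$. If $c<T$, then $x_c=Z(a_c)V(a_c)$ by~\eqref{eq:V}. If $c\ge T$, then $x_c=V(a_{c-T})$, because $c-T<i$. The positions are distinct modulo $T$, so up to nonzero factors these symbols are values of $V$ at $T-B$ distinct points. Either one of them is nonzero, or $V=0$ and then $x_{i+T}=\alpha F(a_i)\ne0$. Both alternatives give P2. This proves (a).

\emph{One more erasure.} For (b), only P1 with $i<d$ is left. Now $T-k+1=N$, so we may assume that exactly $N$ of $x_0,\dots,x_{T-1}$ are nonzero. Then $F$ has $k-1$ distinct roots in $\F_q$, and after scaling the codeword we have $F\in\F_q[X]$. By Lagrange's formula $V\in\F_q[X]$ as well. Since $F(a_i)\ne0$ and $\alpha\notin\F_q$, the symbol $x_{i+T}=\alpha F(a_i)+V(a_i)$ is nonzero. Hence $|S|>N$, which proves (b).\hfill$\blacksquare$

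\subsection{Example}
Take $(N,B,T)=(2,3,7)$, for which the MiDAS code in~\cite{BKTA} has rate $7/11$. Part (a) gives rate $5/8$ over $\F_7$, and part (b) gives rate $6/9$ over $\F_{49}$. For the latter, let $a_c=c\in\F_7$ and $\alpha^2=-1$, so that $Z=X(X-1)$. The source symbols are $x_0,\dots,x_5$, and~\eqref{eq:code} becomes
\begin{align*}
x_6&=-(x_0+x_1+x_2+x_3+x_4+x_5),\\
x_7&=\alpha x_0+x_3+5x_4+6x_5+2x_6,\\
x_8&=\alpha x_1+4x_3+3x_4+6x_5+5x_6.
\end{align*}
If a burst erases $x_1,x_2,x_3$, then $x_7$ yields $x_3$. Next $x_8$ yields $x_1$, exactly at its deadline, and the first equation yields $x_2$. If instead $x_0$ and $x_4$ are erased, then by time $7$ the decoder knows $x_0+x_4$ and $\alpha x_0+5x_4$. These determine both symbols because $\alpha\ne5$.

\subsection{Comparison with Earlier Proofs}
Table~\ref{tab:cmp} lists the ingredients of earlier proofs that cover all parameters. The argument above uses no convolutional distance theory, existence argument, row reduction or determinant. It does not distinguish high rates from low rates, or one residue of $T$ modulo $B$ from another. Its only case split in the burst analysis is whether $i<d$.

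\begin{table}[!htb]
\centering
\caption{Proofs of~\eqref{eq:midas} for all parameters. The last column gives the field size.}
\label{tab:cmp}
\begin{tabular}{l|p{9.6cm}|l}
Proof & Ingredients & Field\\\hline\hline
\cite{BKTA} & Two Strongly-MDS codes, their column distances, a periodic-channel argument, subdivision of symbols & exponential in $T$\\\hline
\cite{Layered} & The same layers, built from interleaved block MDS codes & $O(T^3)$\\\hline
\cite{Fong} & Recursive choice of matrix entries, separate treatment of $k\ge B$ and $k<B$ & exponential in general\\\hline
\cite{KK} & Linearized polynomials, a Cauchy matrix, cases according to $T\bmod B$ and the position of the burst & exponential in $T$\\\hline
\cite{KSK} & A partly specified parity-check matrix, Combinatorial Nullstellensatz & $O(T^2)$\\\hline
\cite{DFK} & Row reduction of an MDS matrix to banded form, analysis of its submatrices & $O(T^2)$\\\hline
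\cite{Vajha} & A recursively defined parity-check matrix, four recovery properties checked in subcases & $O(T^2)$\\\hline\hline
Theorem~\ref{thm:main}(a) & Counting the roots of $F$ and $V$ & $O(T)$\\\hline
Theorem~\ref{thm:main}(b) & The same, and $\alpha\notin\F_q$ & $O(T^2)$\\\hline
\end{tabular}
\end{table}

\section{Partial Recovery over Channel II}\label{sec:two}
For Channel II, the goal in~\cite{BKTA} is to limit losses rather than to avoid them.

\begin{defn}[\cite{BKTA}]
An isolated erasure is \emph{associated} with a burst if it falls among the $T$ packets that precede it or the $T$ packets that follow it. A \emph{partial recovery code} delivers the source packets with delay $T$, except for at most one packet per burst with an associated erasure.
\end{defn}

By~\cite[Theorem~3]{BKTA}, such a code exists with rate
\begin{equation}\label{eq:prc}
\max_{B<\Delta<T}\ \frac{\Delta(T-\Delta)+B+1}{\Delta(T-\Delta)+(B+1)(T-\Delta+2)}.
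\end{equation}
See~\cite{CWIT,JSTSP} for later work on these codes. The range of $\Delta$ is nonempty only if $T\ge B+2$.

\begin{thm}\label{thm:prc}
For $T\ge B+2$ there is a partial recovery code for $\CII(B)$ over $\F_q$ with rate $\frac{T-1}{T+B}$. This rate is at least~\eqref{eq:prc}.
\end{thm}

The comparison is immediate. Each rate $R$ in~\eqref{eq:prc} satisfies
\[
\frac{R}{1-R}=\frac{\Delta(T-\Delta)+B+1}{(B+1)(T-\Delta+1)}\le\frac{\Delta}{B+1}\le\frac{T-1}{B+1},
\]
and the last expression corresponds to the rate $\frac{T-1}{T+B}$.

\subsection{Code Construction}
We use the burst code of~\cite{MS,MT} with one more unit of redundancy in its MDS layer.
\begin{enumerate}
\item \textbf{Splitting:} Write $\bs[t]\in\F_q^{T-1}$ as a vector $\bu[t]\in\F_q^B$ together with a polynomial $V_t$ of degree less than $T-B-1$.
\item \textbf{Evaluation:} Let $\bw[t]=\big(V_t(a_0),V_{t-1}(a_1),\dots,V_{t-T+1}(a_{T-1})\big)$.
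\item \textbf{Repetition:} Send $\bx[t]=\big(\bu[t],\ \bw[t]+(\mathbf 0,\bu[t-T])\big)\in\F_q^{T+B}$, where $\bu[t-T]$ is added to the last $B$ entries of $\bw[t]$.
\end{enumerate}
The decoder is analyzed in Appendix~\ref{app:prc}.

\section{Conclusion}
The tradeoff between burst and isolated erasures achieved in~\cite{BKTA} follows from counting the roots of two polynomials, over any field with at least $T$ elements. The same code reaches the exact optimum once a single coefficient is taken from a quadratic extension. Our argument does not decide whether the optimum can always be reached by a diagonally interleaved scalar code over a field of size $O(T)$.

\appendices
\section{Proof of Lemma~\ref{lem:diag}}\label{app:diag}
For each integer $t$, form the codeword whose first $k$ symbols are $s_0[t],s_1[t+1],\dots,s_{k-1}[t+k-1]$, and send its symbol in position $c$ as entry $c$ of $\bx[t+c]$. This encoder is linear, systematic and causal, and has rate $k/n$.

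Suppose that two source streams first differ at time $\tau$ but give the same channel outputs up to time $\tau+T$. Their difference is a stream $\bs$ that vanishes before $\tau$, and whose channel packets vanish at all unerased times up to $\tau+T$. Choose $i$ with $s_i[\tau]\ne0$. The codeword that starts at time $\tau-i$ has first nonzero position $i$. The times $\tau-i+c$ with $c\in S$ must all be erased, and they lie in $[\tau,\tau+T]$. By P1 there are more than $N$ of them, and by P2 they do not fit into a burst of length $B$. The channel does not allow this. So two streams with the same outputs up to time $t+T$ agree up to time $t$.\hfill$\blacksquare$

\section{Proof of Decoding in Theorem~\ref{thm:prc}}\label{app:prc}
Call a time $t$ \emph{clean} if $\bx[t]$ is received and $\bs[t-T]$ has been recovered by time $t$. The decoder then knows $\bw[t]$. It applies two rules.
\begin{enumerate}
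\item[R1.] If at most $B+1$ times in $[\tau,\tau+T-1]$ are not clean, it has at least $T-B-1$ values of $V_\tau$ and recovers $V_\tau$.
\item[R2.] If $\bx[\tau]$ is received, it reads off $\bu[\tau]$. Otherwise, suppose that $\bx[\tau+T]$ is received and at most one time in $[\tau+B,\tau+T-1]$ is not clean. This interval supplies at least $T-B-1$ values of each of $V_{\tau+1},\dots,V_{\tau+B}$. These polynomials determine the last $B$ entries of $\bw[\tau+T]$, so $\bx[\tau+T]$ yields $\bu[\tau]$.
\end{enumerate}
Say that $\tau$ is \emph{lost} if one of the rules does not apply to $\tau$.

Let $\ell$ be lost, with no loss in $[\ell-T,\ell-1]$, as holds for the first loss. In $[\ell,\ell+T-1]$ only erased times fail to be clean, so R1 applies and R2 must fail. Thus $\ell$ is erased, and either $\ell+T$ or two times in $[\ell+B,\ell+T-1]$ are erased too. The window $[\ell,\ell+2T+B-1]$ therefore has one of two forms:
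\begin{itemize}
\item $\ell$ is the isolated erasure, and the other erasures form a burst starting by time $\ell+T$; or
\item the burst starts at $\ell$, and the isolated erasure is $\ell+T$.
\end{itemize}
In particular, $\ell$ belongs to a burst or to its associated erasure, and both are present.

Now let $\ell<\tau<\ell+T+B$, and assume inductively that nothing is lost strictly between $\ell$ and $\tau$. The interval $[\tau,\tau+T]$ lies in the window above. In both forms, every time in $[\tau,\tau+T-1]$ that is not clean is in the burst or equals $\ell+T$, so R1 applies. If $\tau$ is erased, then in both forms $[\tau+B,\tau+T]$ contains no erasure other than possibly $\ell+T$. As $\ell+T\ne\tau+T$, R2 applies too. Hence $\tau$ is not lost.

The next loss is therefore at least $T+B$ steps after $\ell$, and the same argument applies to it. A burst and its associated erasure occupy at most $T+B$ consecutive times, so they contain at most one loss.\hfill$\blacksquare$

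\end{document}
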